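\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\K{\mathcal K}
\def\L{\mathcal L}
\def\Z{\mathcal Z}
\def\R{\mathbb R}
\def\m{\mathfrak m}
\def\sm{\setminus}
\def\wt{\widetilde}
\def\ve{\varepsilon}
\def\CAT{\mathrm{CAT}}

\title[Rigidity of connected sums]{Moment-angle manifolds homotopy equivalent to connected sums of products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a moment-angle manifold $\Z_\K$ homotopy equivalent to a connected sum of products of spheres is homeomorphic to it, and diffeomorphic to it in every equivariant smooth structure. We find all $3$-dimensional simplicial spheres $\K$ for which $\Z_\K$ is such a connected sum.

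For a neighbourly sphere of dimension at least $3$, the only obstruction is torsion in homology. Torsion occurs for neighbourly polytopes of every odd dimension $n\ge5$, which disproves the remaining case of a conjecture of Bosio and Meersseman.
\end{abstract}

\maketitle

\section{Introduction}

A triangulation $\K$ of $S^{n-1}$ with $m$ vertices defines a closed topological manifold $\Z_\K$ of dimension $m+n$ with an action of the torus $T^m$, the moment-angle manifold~\cite{BP}. A smooth structure on $\Z_\K$ is \emph{equivariant} if this action is smooth. The usual structures for polytopal and starshaped spheres are equivariant. By the work of Choi and Jang~\cite{CJ} and a result of Davis quoted there, an equivariant structure exists exactly when all links in $\K$ are spheres. In particular, one exists for every $3$-dimensional sphere.

The problem of deciding when $\Z_\K$ is a connected sum of products of spheres has a smooth, a topological and a homotopy version. Such decompositions are known for polygons and stacked polytopes~\cite{M,BM,GL,CFW} and for neighbourly polytopes of even dimension~\cite{GL}. The first summand with three factors appeared in~\cite{FCMW,I}. For $3$-dimensional spheres, Kovyrshina and Panov~\cite{KP1} showed that $\Z_\K$ has the cohomology ring of a connected sum precisely in the cases (a), (b), (c) listed below. In~\cite{KP2} they obtained a diffeomorphism for \emph{starshaped} spheres in case~(c), and in case~(b) if, in addition, some vertex is adjacent to all the others. They also treated starshaped neighbourly spheres of odd dimension. For arbitrary neighbourly spheres of odd dimension, Membrillo Solis and Theriault~\cite{MT} obtained a homotopy equivalence.

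Our main result is that the three versions of the problem coincide. We write $\Z_\K\cong N$ to mean that $\Z_\K$ is homeomorphic to $N$ \emph{and} is diffeomorphic to $N$ in every equivariant smooth structure. A sphere counts as the empty connected sum.

\begin{theorem}[Theorem~\ref{rigid}]
Let $\K$ be a simplicial sphere, and let $N$ be a connected sum of products of spheres, with any number of factors in each summand. If $\Z_\K$ is homotopy equivalent to $N$, then $\Z_\K\cong N$.
\end{theorem}

For summands with two factors, we then give a criterion.

\begin{theorem}[Theorem~\ref{pairs}]
For a simplicial sphere $\K$, we have $\Z_\K\cong N$ for some connected sum $N$ of products of two spheres if and only if $\Z_{\K\sm j}$ is homotopy equivalent to a wedge of spheres for every vertex $j$.
\end{theorem}

The `only if' part goes back to Amelotte~\cite{A}. The criterion applies, for example, to the spheres of~\cite[Theorem~B]{AB}, for which the connected sum was obtained rationally. In dimension $3$ we remove both additional hypotheses of~\cite{KP2}.

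\begin{theorem}[Theorem~\ref{three}]
Let $\K$ be any $3$-dimensional simplicial sphere. Then $\Z_\K$ is diffeomorphic to a connected sum of products of spheres if and only if
\begin{itemize}
\item[(a)] $\K$ is the boundary of the $4$-dimensional cross-polytope, or
\item[(b)] the graph $\K^1$ is chordal, or
\item[(c)] $\K$ has exactly two missing edges, and they are disjoint.
\end{itemize}
\end{theorem}

Bosio and Meersseman~\cite[\S11]{BM} conjectured, in the formulation recalled in~\cite{KP2}, that every neighbourly polytope gives a connected sum. The case left open by~\cite{GL} is that of polytopes of odd dimension. (The counterexample claimed in~\cite{AL} is $4$-dimensional and contradicts~\cite[Theorem~1.3]{GL}.)

\begin{theorem}[Theorems~\ref{neigh}, \ref{counter}]
Let $\K$ be a neighbourly sphere of dimension $n-1\ge3$. Then $\Z_\K\cong N$ for some connected sum $N$ of products of spheres if and only if $H_*(\Z_\K)$ is torsion-free. This always holds for even $n$. For every odd $n\ge5$ it fails for some polytopal $\K$.
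\end{theorem}

In the main theorem, a homotopy equivalence cannot be replaced by an isomorphism of cohomology rings (Proposition~\ref{sq}). We do not obtain a combinatorial classification in dimensions above $3$.

The proofs in~\cite{GL,I,KP2} take one manifold bounded by $\Z_\K$ and represent its homology by submanifolds with trivial normal bundles. We use the same manifolds, but all $m$ of them, one for each vertex. The $j$th one allows us to change a homotopy equivalence so that its normal invariant no longer depends on the $j$th coordinate. After $m$ steps the invariant vanishes. To construct homotopy equivalences, we analyse the top cell by Hilton's theorem, as in~\cite{MT}. The additional observation is that the multigrading places all the coefficients in the stable range.

\section{Preliminaries and notation}

Simplicial complexes have no ghost vertices. For $\K$ on $[m]$, let $\K_J$ be the full subcomplex on $J$, and put $\K\sm j=\K_{[m]\sm j}$. The space
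\[
\Z_\K=\bigl\{z\in(D^2)^m\colon \{i\colon |z_i|<1\}\in\K\bigr\}
\]
is $2$-connected and is based at $(1,\dots,1)$. Setting the coordinates outside $J$ equal to $1$ embeds $\Z_{\K_J}$ as a retract. Put $X_j=\Z_{\K\sm j}$. Let $s_j\colon X_j\to\Z_\K$ be the inclusion, $r_j$ the retraction, and $e_j=s_jr_j$. The $e_j$ are commuting idempotents, and $e_1\cdots e_m$ is constant.

A homology, cohomology or homotopy class has \emph{support} $J$ if it is killed by $e_j$ for $j\in J$ and fixed by $e_j$ for $j\notin J$. Each of these groups is the direct sum of its parts with given support. The \emph{level} of a class of degree $l$ and support $J$ is $p=l-|J|-1$.

\begin{thm}[{\cite[Theorem 4.5.8]{BP}}]
The part of $H^*(\Z_\K)$ with support $J$ and level $p$ is $\wt H^p(\K_J)$, and similarly for homology. The product of classes with supports $I$, $J$ has support $I\cup J$, and is zero if $I\cap J\ne\varnothing$.
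\end{thm}

So a nonzero class with support $J\ne\varnothing$ has degree between $|J|+1$ and $2|J|-1$.

When $\K$ is a sphere, its dimension is $n-1$, and we write $M=\Z_\K$ and $d=m+n$. We leave out the case $\K=S^0$, $M=S^3$, so that $d\ge5$. The top class has support $[m]$, and Poincar\'e duality pairs complementary supports. It corresponds to the Alexander duality
\begin{equation}\label{alex}
\wt H_p(\K_J)\cong\wt H^{n-2-p}(\K_{[m]\sm J}),\qquad \varnothing\ne J\ne[m].
\end{equation}

Let $\CAT$ be either the topological category or, when an equivariant smooth structure on $M$ is given, the smooth category. The following manifolds come from~\cite{GL}.

\begin{lemma}\label{Q}
For each $j$, the manifold $M$ bounds a compact $\CAT$ manifold $Q_j$, and there is a homotopy equivalence $Q_j\to X_j$ whose restriction to $M$ is homotopic to $r_j$.
\end{lemma}

\begin{proof}
In the topological case, replace the $j$th pair $(D^2,S^1)$ in the definition of $\Z_\K$ by $(D^2\times[0,1],\ S^1\times[0,1]\cup D^2\times1)$. The resulting space $Q_j$ contains a collar $M\times[0,1)$. Its double is a polyhedral product of pairs $(D^2,S^1)$ and $(D^3,S^2)$, which is a manifold by~\cite{C}. Forgetting the $j$th coordinate is a homotopy equivalence $Q_j\to X_j$.

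In the smooth case, the $j$th circle acts freely outside its fixed set, which has codimension $2$. Let $E$ be the complement of an open invariant tubular neighbourhood of this set. Then $Q_j=E\times_{S^1}D^2$, with corners smoothed, has boundary $M$. Up to homotopy, $M\to Q_j$ is the orbit map $M\to M/S^1$. Forgetting the $j$th coordinate is a homotopy equivalence $M/S^1\to X_j$.
\end{proof}

A homotopy equivalence $g\colon(Y',\partial Y')\to(Y,\partial Y)$ of compact $\CAT$ manifolds has a normal invariant $\eta(g)\in[Y,G/\CAT]$, where $G/\CAT$ is $G/O$ or $G/\mathrm{TOP}$. We use the following standard facts~\cite{W2,KS}.
\begin{itemize}
\item[(S1)] The class $\eta(g)$ is homotopy invariant and compatible with restriction to the boundary. If $g$ is an isomorphism over an open set, then $\eta(g)$ is trivial on compact subsets of that set.
\item[(S2)] For closed manifolds, $\eta(\gamma g)=\eta(\gamma)+(\gamma^{-1})^*\eta(g)$, where $+$ is the Whitney sum~\cite{Br,MTW}.
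\item[(S3)] If $Y$ and $\partial Y\ne\varnothing$ are simply connected, $\dim Y\ge6$ and $\eta(g)=0$, then $g$ is homotopic to a $\CAT$ isomorphism. This is the $\pi$--$\pi$ theorem combined with the $h$-cobordism theorem.
\end{itemize}

\section{From homotopy equivalence to diffeomorphism}

In this section $\K$ is a sphere and $N$ is a connected sum of products of spheres. We first find a manifold bounded by $N$ that matches a given vertex of $\K$.

\begin{lemma}\label{fill}
Let $f\colon M\to N$ be a homotopy equivalence and $j\in[m]$. There are a smooth manifold $Q'$, homotopy equivalent to a wedge of products of spheres, and a diffeomorphism $N\to\partial Q'$ such that the composite $X_j\to M\to N\to Q'$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
All sphere factors of $N$ have dimension at least $3$, because $M$ is $2$-connected. Identify $H=H^*(N)$ with $H^*(M)$, and put $\m=H^{>0}$. The operator $\delta=1-e_j^*$ is the projection onto the ideal $I$ spanned by the classes whose supports contain $j$. It is an idempotent derivation and is the identity on $H^d$. We have $I^2=0$ and $H/I=H^*(X_j)$. By duality, $H/I$ has half the rank of $H$.

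Call the classes coming from the sphere factors \emph{generators}. We may replace the system of generators by its image under a diffeomorphism of $N$. An orientation-preserving diffeomorphism of a summand, or of the sum of several summands, can be isotoped to fix a disc. It then extends to $N$ and fixes the other generators.

Select one factor in each summand, fill it with a disc, and let $Q'$ be the boundary connected sum of the results. Then $H^*(Q')$ is the subring of $H$ generated by the \emph{retained} generators, and it has half the rank of $H$. It is enough to arrange that
\begin{equation}\label{span}
\m\text{ is spanned by $I$, $\m^2$ and the retained generators.}
\end{equation}
Indeed, $H^*(Q')\to H/I$ is then a surjection of free abelian groups of equal rank, and Whitehead's theorem applies.

Call a summand \emph{short} if it has two factors, and \emph{long} if it has more. The subgroup $A=\{x\in\m\colon x\m\subset H^d\}$ is spanned by $H^d$, the generators of short summands, and the products of all but one of the generators of a long summand. Both $A$ and $\m^2$ are $\delta$-invariant. So $\delta$ acts on
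\[
V=\m/(A+\m^2)\qquad\text{and}\qquad U=A/(A\cap\m^2).
\]
These groups have as bases the generators of the long and of the short summands, respectively. To get \eqref{span}, we make the retained generators span $V/\delta V$ and $U/\delta U$.

\smallskip
\emph{Long summands.} Write $V=\bigoplus V_a$, with one term for each long summand. If the generators $x$, $x'$ belong to different long summands, then $(\delta x)x'+x\,\delta x'=0$. Consider the monomials of length two in the summand of $x'$, and let $x'$ vary. We find that $\delta x$ has no component in that summand. Hence $\delta V_a\subset V_a$.

Let $x_1,\dots,x_r$ be the generators of $V_a$. Applying the Leibniz rule to $\delta(x_1\cdots x_r)=x_1\cdots x_r$ shows that $\delta$ has trace $1$ on $V_a$. So $\delta V_a$ is spanned by a primitive vector $y=\sum n_bx_b$ of some degree $k$. We want some $n_b=\pm1$, and we then fill the $b$th factor.

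If $k$ is even, lift $y$ to $I$. The square of the lift is zero and contains $x_bx_{b'}$ with coefficient $2n_bn_{b'}$. So $y=\pm x_b$.

If $k$ is odd, let $\rho_u$ be the reflection of $\R^{k+1}$ in $u^\perp$. The diffeomorphism $(u,v)\mapsto(u,\rho_{u_0}\rho_uv)$ of $S^k\times S^k$ preserves orientation. It adds $\pm2$ times one generator to the other. Such maps and their inverses realise all the operations $n_b\mapsto n_b\pm2n_{b'}$. One of these operations decreases $|n_b|$ whenever $0<|n_{b'}|<|n_b|$. So we reach a vector whose nonzero entries are all $\pm1$.

\smallskip
\emph{Short summands.} Multiplication induces a unimodular pairing on $U$, and $\langle\delta x,y\rangle+\langle x,\delta y\rangle=\langle x,y\rangle$. So $\delta U$ and $(1-\delta)U$ are complementary isotropic subgroups. Consider the summands $S^p\times S^q$ with fixed $p\le q$.

If $p<q$, every automorphism of $U^p$ is induced by an orientation-preserving diffeomorphism, obtained by handle slides in $\natural\,(S^p\times D^{q+1})$, see~\cite{W1}. Choose a basis adapted to $U^p=\delta U^p\oplus(1-\delta)U^p$ and the dual basis of $U^q$. In each summand exactly one generator then lies in $(1-\delta)U$, and we retain it.

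If $p=q$, every isometry of $U^p$ is induced by an orientation-preserving diffeomorphism, provided that for odd $p$ it preserves the $\mathbb Z/2$-valued quadratic refinement $\mu$ that vanishes on the generators~\cite{W1,Kr}. Take a basis $a_i$ of $\delta U^p$ and the dual basis $b_i$ of $(1-\delta)U^p$. For even $p$, use these as generators and retain the $b_i$.

For odd $p$, the form $\mu$ is linear on $\delta U^p$, so we may assume that $\mu(a_i)=0$ for $i>1$. The Arf invariant $\sum\mu(a_i)\mu(b_i)$ is zero, so $\mu(a_i)\mu(b_i)=0$ for every $i$. Replace $b_i$ by $b_i+a_i$ when $\mu(b_i)=1$, and $a_i$ by $a_i+b_i$ when $\mu(a_i)=1$. This gives a symplectic basis on which $\mu$ vanishes, and the new $b_i$ still span $U^p/\delta U^p$. We retain them.
\end{proof}

Next we show that all retractions of $M$ onto $X_j$ are equivalent.

\begin{lemma}\label{fold}
Let $h\colon M\to X_j$ satisfy $hs_j\simeq\mathrm{id}$. Then there is a homotopy equivalence $\gamma\colon M\to M$ with $\gamma s_j=s_j$, $h\gamma\simeq r_j$ and $s_j^*\eta(\gamma)=0$.
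\end{lemma}

\begin{proof}
We may assume that $hs_j=\mathrm{id}$. Write the points of $M$ as $(x,z)$, with $x\in X_j$ and $z=z_j$. Every self-map of the pair $(D^2,S^1)$ acts on $M$ through $z$.

Let $D_+$ be the upper half-disc. Choose $\lambda\colon D_+\to D^2$ that sends $[-1,1]$ to $1$ and wraps the upper semicircle once around $S^1$. We also require that $\lambda$ is the identity on a small open neighbourhood $O$ of $\sqrt{-1}$ and that $\lambda^{-1}(O)=O$. Put
\[
\gamma(x,z)=\begin{cases}(x,\lambda(z)),&\operatorname{Im}z\ge0,\\
s_jh(x,\lambda(\bar z)),&\operatorname{Im}z\le0.\end{cases}
\]
Both formulas give $(x,1)$ for real $z$. So $\gamma$ is continuous and $\gamma s_j=s_j$. The map induced by $\gamma$ on $M/X_j$ comes from a based self-map of $(D^2,S^1)$ of degree one, and is therefore homotopic to the identity. By the five lemma and Whitehead's theorem, $\gamma$ is a homotopy equivalence.

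Let $z^+$ be whichever of $z,\bar z$ lies in $D_+$. Then $h\gamma(x,z)=h(x,\lambda(z^+))$. The pair formed by $D_+$ and its semicircle contracts to the point $1$. So $h\gamma$ is homotopic to the map $(x,z)\mapsto h(x,1)=x$, which is $r_j$.

Finally, the open set $\{z\in O\}\subset M$ is its own preimage under $\gamma$, and $\gamma$ is the identity on it. This set contains the image of the map $x\mapsto(x,\sqrt{-1})$, which is homotopic to $s_j$. By (S1), $s_j^*\eta(\gamma)=0$.
\end{proof}

\begin{thm}\label{rigid}
If $\Z_\K$ is homotopy equivalent to $N$, then $\Z_\K\cong N$.
\end{thm}

\begin{proof}
Let $g\colon N\to M$ be a homotopy equivalence with homotopy inverse $f$, and fix $j$. Take $Q'$ from Lemma~\ref{fill}, with boundary inclusion $k\colon N\to Q'$. Then $\theta=kfs_j$ is a homotopy equivalence. Apply Lemma~\ref{fold} to $h=\theta^{-1}kf$. We get $kf\gamma\simeq\theta r_j$. By Lemma~\ref{Q}, the map $f\gamma$ therefore extends to a homotopy equivalence of pairs $(Q_j,M)\to(Q',N)$. Let $F$ be its homotopy inverse, and put $g'=F|_N$, so that $g\simeq\gamma g'$.

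By (S1), $\eta(g')$ is the restriction of $\eta(F)$, so it lies in the image of $r_j^*$. Since $\gamma^{-1}s_j\simeq s_j$ and $s_j^*\eta(\gamma)=0$, formula (S2) gives $s_j^*\eta(g)=s_j^*\eta(g')$. Hence
\[
\eta(g')=r_j^*s_j^*\eta(g')=e_j^*\eta(g).
\]

Perform this step for $j=1,\dots,m$ in turn, each time starting from the equivalence just obtained. The last equivalence has normal invariant $(e_1\cdots e_m)^*\eta(g)=0$, and it is the boundary of some $F\colon(Q',N)\to(Q_m,M)$. The restriction $[Q_m,G/\CAT]\to[M,G/\CAT]$ is injective, because $r_m$ has a section. So $\eta(F)=0$. By (S3), $Q'$ and $Q_m$ are $\CAT$ isomorphic, and hence so are their boundaries.
\end{proof}

\section{Wedges of spheres and the top cell}

A homology class is \emph{spherical} if it lies in the image of the Hurewicz map. A spherical class with support $J$ is the image of a homotopy class with support $J$. A simply connected finite complex is homotopy equivalent to a wedge of spheres if and only if its reduced homology is free and spherical.

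\begin{lemma}[see {\cite[\S4]{AB}}]\label{sweep}
Let $I\subset J$. If a class in $\wt H_p(\K_I)$ is spherical in $\Z_\K$, then so is its image in $\wt H_p(\K_J)$.
\end{lemma}

\begin{proof}
We may assume that $J=I\sqcup j$. Represent the class by a based map $x\colon S^k\to\Z_{\K_I}$. The formula $(y,z)\mapsto(x(y),z)$ maps $S^k\times S^1\cup *\times D^2\simeq S^k\vee S^{k+1}$ to $\Z_{\K_J}$. Up to sign, the class of degree $k+1$ goes to the image in question.
\end{proof}

A \emph{homogeneous wedge} is a map $W=\bigvee_xS^{|x|}\to\Z_\K$ given by homotopy classes $x$, called \emph{letters}, with the following two properties. Each letter has a support $J_x$ and a level $p_x$, and the Hurewicz images of the letters form part of a basis of homology. The idempotent $e_j$ acts on $W$ by collapsing the spheres with $j\in J_x$.

By Hilton's theorem~\cite{Hi}, an element of $\pi_k(W)$ is uniquely a sum $\sum w\circ\alpha_w$, where $w$ runs over the basic Whitehead products and $\alpha_w\in\pi_k(S^{|w|})$. Here
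\begin{equation}\label{dim}
|w|=1+\sum(|J_x|+p_x),
\end{equation}
with one term for each occurrence of a letter in $w$. The support of $w\circ\alpha_w$ is the union of the supports of these letters.

We shall use the following remark twice.
\begin{itemize}
\item[$(*)$] Suppose that a homogeneous wedge $W\to\Z_\L$ carries all classes whose support is a proper subset of the vertex set $J$ of $\L$. Then each $\theta$ in the kernel of $\pi_*(W)\to\pi_*(\Z_\L)$ has support $J$.
\end{itemize}
Indeed, $e_j\theta$ lies in the subwedge $e_jW$, which maps to $\Z_{\L\sm j}$ by a homotopy equivalence. So $e_j\theta=0$ for all $j\in J$.

The next statement is close to the results of Iriye and Kishimoto~\cite{IK} on neighbourly complexes.

\begin{prop}\label{twolevels}
Let $q\ge1$. Suppose that the reduced homology of every nonempty full subcomplex of $\L$ is free and lies in degrees $q$ and $q+1$. Then $\Z_\L$ is homotopy equivalent to a wedge of spheres.
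\end{prop}

\begin{proof}
Let $J$ be the vertex set, and put $k=|J|+q+1$. By induction on $|J|$, there is a homogeneous wedge $W$ carrying exactly the classes with proper support. The remaining classes have degrees $k$ and $k+1$.

A class of degree $k$ and support $J$ defines an element of $\pi_k(\Z_\L,W)=H_k(\Z_\L,W)$. Its boundary $\theta\in\pi_{k-1}(W)$ has support $J$ by~$(*)$. By \eqref{dim}, a product of at least two letters with support $J$ has dimension at least $|J|+2q+1>k$. So $\theta=0$, and the class is spherical. Add a basis of these classes to $W$.

In the same way, a class of degree $k+1$ now gives $\theta\in\pi_k(W)$, which must be a linear combination of the new letters. The Hurewicz image of $\theta$ is zero, so $\theta=0$ again.
\end{proof}

Now let $\K$ be a sphere. Remove from $M$ an open ball disjoint from all the $X_j$. Call the result $M_0$, and let $\varphi\in\pi_{d-1}(M_0)$ be the attaching map of the ball. Each $e_j$ maps $M$ into $M_0$. So supports make sense in $M_0$, and $\varphi$ has support $[m]$. The reduced homology of $M_0$ consists of the classes with supports other than $\varnothing$ and $[m]$.

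\begin{lemma}\label{brackets}
Let $W\to M_0$ be a homogeneous wedge. Every $\psi\in\pi_{d-1}(W)$ with support $[m]$ has the form
\[
\psi=\sum_{|x|<d/2}[x,\beta_x]+\sum c_{xx'}[x,x'],\qquad \beta_x\in\pi_{d-|x|}(W),\quad c_{xx'}\in\mathbb Z.
\]
The second sum is over unordered pairs of letters of dimension $d/2$ with $J_x\cup J_{x'}=[m]$.
\end{lemma}

\begin{proof}
Consider a term $w\circ\alpha$ of $\psi$, where $|w|\le d-1$. No letter has support $[m]$, so $w$ has at least two letters. By the Jacobi identity, $w$ is an integral combination of products $[x,w']$ of the same letters, where $x$ is a letter and $w'$ contains a letter of the largest dimension occurring in $w$. If $|x|\ge d/2$, then $|w|\le d-1$ forces $w'$ to be a single letter and $|x|=|w'|=d/2$. This gives a term of the second sum.

Otherwise, put $t=m-|J_x|$. The letters of $w'$ cover $[m]\sm J_x$, so $|w'|\ge t+1$. The class Poincar\'e dual to $x$ has degree $d-|x|$ and a support of size $t$, so $d-|x|\le2t-1$. Thus
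\[
d-|x|-1\le2(|w'|-1)-1.
\]
By Freudenthal's theorem, $\alpha=\Sigma^{|x|}\alpha'$ for some $\alpha'\in\pi_{d-|x|-1}(S^{|w'|-1})$. So composition with $\alpha$ is additive, and $[x,w']\circ\alpha=\pm[x,w'\circ\Sigma\alpha']$.
\end{proof}

\begin{thm}\label{pairs}
For a simplicial sphere $\K$, the following are equivalent:
\begin{itemize}
\item[(1)] $\Z_\K\cong N$ for some connected sum $N$ of products of two spheres;
\item[(2)] each $\Z_{\K\sm j}$ is homotopy equivalent to a (possibly empty) wedge of spheres.
\end{itemize}
\end{thm}

\begin{proof}
Under (1), the manifold $Q'$ constructed in Lemma~\ref{fill} is homotopy equivalent to a wedge of spheres. This gives (2).

Assume (2). Then $\wt H_*(M_0)$ is free and spherical, so there is a homogeneous wedge $W\to M_0$ that is a homotopy equivalence. Apply Lemma~\ref{brackets} to $\varphi$. Collapsing all spheres except $x$ and $x'$ shows that $\pm c_{xx'}$ is the product of the two dual cohomology classes. So $c_{xx'}=0$ unless $J_x$ and $J_{x'}$ are complementary.

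Let $\Lambda$ be the set of letters $x$ such that either $|x|<d/2$, or $|x|=d/2$ and $m\notin J_x$. After regrouping, we have $\varphi=\sum_{x\in\Lambda}[x,\beta_x]$. Therefore the classes $x$ and $\beta_x$ define a map of degree one
\[
N=\mathop{\#}_{x\in\Lambda}\bigl(S^{|x|}\times S^{d-|x|}\bigr)\longrightarrow M.
\]
A map of degree one is surjective in homology. By duality, $\Lambda$ contains exactly half of the letters, so $H_*(N)$ and $H_*(M)$ are free of the same rank. Hence the map is a homotopy equivalence, and Theorem~\ref{rigid} applies.
\end{proof}

\section{Three-dimensional spheres}

Here $\K$ is a $3$-dimensional sphere and $d=m+4$. By \eqref{alex}, the reduced homology of $\K_J$ for $\varnothing\ne J\ne[m]$ is free and lies in degrees $0,1,2$.

\begin{thm}\label{three}
The following are equivalent:
\begin{itemize}
\item[(1)] $\Z_\K\cong N$ for some connected sum $N$ of products of spheres;
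\item[(2)] $\Z_\K$ has the cohomology ring of such a connected sum;
\item[(3)] one of the conditions \emph{(a), (b), (c)} of the Introduction holds.
\end{itemize}
In case \emph{(a)}, $N=(S^3)^4$. In case \emph{(b)}, all summands have two factors. In case \emph{(c)}, one summand is $S^3\times S^3\times S^{m-2}$ and the others have two factors.
\end{thm}

\begin{proof}
The implication (1)$\Rightarrow$(2) is clear, and (2)$\Leftrightarrow$(3) is~\cite[Theorem~4.4]{KP1}. Assume (3). In case (a), $\Z_\K$ is homeomorphic to $(S^3)^4$, and Theorem~\ref{rigid} applies. Case (b) follows from Lemma~\ref{chordal} and Theorem~\ref{pairs}. Case (c) follows from Lemma~\ref{square} and Theorem~\ref{rigid}.
\end{proof}

\begin{lemma}\label{chordal}
If $\K^1$ is chordal, then every homology class with support $J\ne\varnothing,[m]$ is spherical.
\end{lemma}

\begin{proof}
The group $\wt H_0(\K_J)$ is generated by missing edges, whose moment-angle complexes are $3$-spheres. If $S\subset J$ is a clique of $\K^1$, then $\Z_{\K_S}$ is a wedge of spheres by Proposition~\ref{twolevels} with $q=1$. By Lemma~\ref{sweep}, it remains to show that $H_1(\K_J)$ and $H_2(\K_J)$ are generated by classes coming from cliques. For $H_1$ this holds because every cycle of a chordal graph is a sum of triangles.

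For $H_2$ we use \eqref{alex}, which is natural for inclusions. We must show that $\wt H^0(\K_{[m]\sm J})$ is generated by the restrictions of the groups $\wt H^0(\K_{[m]\sm S})$, where $S\subset J$ is a clique.

Let $A$ be the vertex set of a component of $\K_{[m]\sm J}$. Delete $A$ and all its neighbours from $\K^1$, and let $B$ be a component of the remaining graph. Let $S_B$ be the set of vertices outside $B$ that have a neighbour in $B$. Each of them is a neighbour of $A$ lying outside $A$, so $S_B\subset J$. Suppose that two vertices of $S_B$ are not adjacent. Then shortest paths joining them through $A$ and through $B$ form a chordless cycle of length at least $4$, which is impossible. Hence $S_B$ is a clique.

The set $B$ is a component of $\K_{[m]\sm S_B}$, and on $[m]\sm J$ the indicator functions satisfy $1_A=1-\sum_B1_B$. This proves the claim.
\end{proof}

\begin{lemma}\label{square}
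In case \emph{(c)}, $\Z_\K$ is homotopy equivalent to the connected sum of $T=S^3\times S^3\times S^{m-2}$ and products of two spheres.
\end{lemma}

\begin{proof}
Let $E_1,E_2$ be the missing edges. Put $C=E_1\cup E_2$ and $E_3=[m]\sm C$.

\smallskip
\emph{Homology.} Every nonempty $J$ other than $E_1,E_2,C$ contains a vertex adjacent to all its other vertices. For such $J$, the complex $\K_J$ is connected and $H_1(\K_J)$ is generated by missing triangles. So level $0$ has a basis of two spherical classes $x_1,x_2$, with supports $E_1,E_2$. By Lemma~\ref{sweep}, all classes of level $1$ are spherical, except those with support $C$. Here $\Z_{\K_C}=S^3\times S^3$.

By \eqref{alex}, $H_1(\K_{E_3})\cong\mathbb Z$. In particular, $m\ge7$. Let $x_3\in\pi_{m-2}(M_0)$ be a corresponding letter. Level $2$ has a basis of two classes, with supports $E_1\cup E_3$ and $E_2\cup E_3$. Let $\xi_b$ be the cohomology class with support $E_b$ dual to $x_b$. By duality, $\xi_1\xi_2\xi_3$ generates $H^d(M)$.

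\smallskip
\emph{The space $M_0$.} Put $J=E_1\cup E_3$, so that $|J|=m-2$. Let $W'$ be a homogeneous wedge carrying the classes of levels $0$ and $1$ in $\Z_{\K_J}$. Then $\Z_{\K_J}\simeq W'\cup_\theta e^{m+1}$, and $\theta\in\pi_m(W')$ has support $J$ by~$(*)$.

A product $w$ occurring in $\theta$ must contain a letter of level $1$. It is not a single letter, since $H_1(\K_J)\cong\wt H^1(\K_{E_2})=0$. As $|w|\le|J|+2$, formula \eqref{dim} shows that $w$ has only one letter of level $1$ and that its letters have disjoint supports. So $\theta$ is an integral multiple of $[x_1,x_3]$. The coefficient is $\pm1$, because $\xi_1\xi_3$ is indivisible. Thus $x_1\vee x_3$ extends to a map $S^3\times S^{m-2}\to\Z_{\K_J}$ that carries the class of level $2$. The same holds for $x_2\vee x_3$.

Let $T_0$ be $T$ without its top cell. Let $R$ be a homogeneous wedge carrying the classes of level $1$ with supports other than $C$ and $E_3$. We have constructed a map $g\colon T_0\vee R\to M_0$ that is an isomorphism in homology, and hence a homotopy equivalence.

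\smallskip
\emph{The top cell.} Put $W=S^3\vee S^3\vee S^{m-2}\vee R$, and let $\omega\in\pi_{d-1}(T_0)$ attach the top cell of $T$. For a connected space $Y$, the fibre of $Y\vee R\to Y$ is $(\Omega Y)_+\wedge R$, so there is a natural splitting
\[
\pi_*(Y\vee R)=\pi_*(Y)\oplus\pi_*\bigl((\Omega Y)_+\wedge R\bigr).
\]
The map $\Omega(S^3\vee S^3\vee S^{m-2})\to\Omega T$ has a right homotopy inverse. So $\pi_*(W)\to\pi_*(T\vee R)$ is onto. The kernel of $\pi_{d-1}(T_0\vee R)\to\pi_{d-1}(T\vee R)$ is generated by $\omega$. Therefore
\[
\varphi=c\,g\omega+g\psi,\qquad c\in\mathbb Z,\quad\psi\in\pi_{d-1}(W).
\]
Triple cup products vanish in $W\cup_\psi e^d$. So $\xi_1\xi_2\xi_3$ takes the value $\pm c$ on $[M]$, and $c=\pm1$.

We use Hardie's description of the triple Whitehead product~\cite{Ha}. As $g'\colon T_0\to M_0$ runs over the extensions of three given classes $y_1,y_2,y_3$, the element $g'\omega$ runs over a coset of $\sum_b[y_b,\pi_{d-|y_b|}(M_0)]$. If some $y_b$ is zero, this coset contains $0$, because we can project away the $b$th factor.

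Put $P=\sum_b[x_b,\pi_{d-|x_b|}(M_0)]$. A nonempty product of the $e_j$ kills at least one $x_b$ and fixes those it does not kill. Hence it takes $g\omega$ into $P$. Applying $\Pi=\prod_j(1-e_j)$, which fixes $\varphi$, we get
\[
\varphi\in\pm g\omega+P+g(\Pi\psi).
\]

Apply Lemma~\ref{brackets} to $\Pi\psi$. Letters of dimension $d/2$ have level $1$, and their supports have size $m/2$. So the supports in the second sum of that lemma are complementary. Define the set $\Lambda$ of letters of $R$ by the rule used in Theorem~\ref{pairs}. Absorbing the terms from $P$ into the choice of extension, we obtain
\[
\pm\varphi=g'\omega+\sum_{x\in\Lambda}[x,\beta_x]
\]
for some $g'\colon T_0\to M_0$. This defines a map $T\,\#\,\mathop{\#}_{x\in\Lambda}(S^{|x|}\times S^{d-|x|})\to M$ of degree $\pm1$. By duality, $\Lambda$ contains half of the letters of $R$. As before, the map is a homotopy equivalence.
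\end{proof}

\section{Neighbourly simplicial spheres}

Put $k=\lfloor n/2\rfloor$. An $(n-1)$-sphere is \emph{neighbourly} if any $k$ of its vertices span a simplex.

\begin{thm}\label{neigh}
Let $\K$ be a neighbourly sphere with $n\ge4$. If $n$ is even, then $H_*(\Z_\K)$ is torsion-free. If $H_*(\Z_\K)$ is torsion-free, then $\Z_\K\cong N$ for some connected sum $N$ of products of two spheres. Otherwise, $\Z_\K$ is not homotopy equivalent to any connected sum of products of spheres.
\end{thm}

\begin{proof}
Let $\varnothing\ne J\ne[m]$. By neighbourliness and \eqref{alex}, the reduced homology and cohomology of $\K_J$ lie in degrees from $k-1$ to $n-k-1$. For even $n$ this is a single degree, so there is no torsion. In the torsion-free case, Proposition~\ref{twolevels} with $q=k-1$ applies to each $\K\sm j$, and we conclude by Theorem~\ref{pairs}. The last statement is clear.
\end{proof}

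It was pointed out in~\cite{KP2} that a neighbourly example with $\R P^2$ as a full subcomplex would refute the conjecture of Bosio and Meersseman. We now construct one.

\begin{thm}\label{counter}
There is a neighbourly simplicial $5$-polytope with $12$ vertices whose boundary contains the $6$-vertex $\R P^2$ as a full subcomplex. For every odd $n\ge5$ there is a neighbourly simplicial $n$-polytope whose moment-angle manifold has $2$-torsion in homology.
\end{thm}

\begin{proof}
\emph{Dimension $5$.} Put $c(\theta)=(\cos\theta,\sin\theta,\cos2\theta,\sin2\theta)$ and $\theta_i=\pi i/3$ for $i\in\mathbb Z/6$. For small $\ve>0$, consider the points of $\R^5$
\[
p_i=\bigl(c(\theta_i),(-1)^i\bigr),\qquad
q_i=\bigl(c(\theta_i+\ve),\,(-1)^i-\ve/\sqrt3+t_i\bigr).
\]
The $p_i$ are affinely independent, and so are any five points of the curve $c$. So we can choose $|t_i|\le\ve^2$ such that the twelve points are in general position. Their convex hull is then simplicial. It is neighbourly, since $(1-\cos(\theta-\theta'))(1-\cos(\theta-\theta''))$ is the restriction of an affine function to the curve $c$.

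An affine function $f$ on $\R^5$ is determined by the values $x_i=f(p_i)$, which are arbitrary. Write $f(c(\theta),y)=g(\theta)+ay$, where $g$ is a trigonometric polynomial of degree at most $2$. Checking on a basis, we find
\[
a=\tfrac16\sum_l(-1)^lx_l,\qquad
g'(\theta_i)=\tfrac{\sqrt3}6\bigl(3x_{i+1}-3x_{i-1}-x_{i+2}+x_{i-2}\bigr).
\]
Hence $f(q_i)=x_i+\frac{\sqrt3}{18}\,\ve\,\ell_i(x)+O(\ve^2|x|)$, where $\ell_0,\dots,\ell_5$ are the rows of the matrix
\[
\begin{pmatrix}
-1&10&-4&1&2&-8\\
-10&1&8&-2&-1&4\\
2&-8&-1&10&-4&1\\
-1&4&-10&1&8&-2\\
-4&1&2&-8&-1&10\\
8&-2&-1&4&-10&1
\end{pmatrix}.
\]

Let $\tau$ be a triple of indices. For small $\ve$, the points $p_i$ with $i\in\tau$ span a face if some $x\ge0$ with zero set exactly $\tau$ has $\ell_i(x)>0$ for all $i\in\tau$. They do not span a face if some nonnegative combination of the $\ell_i$ with $i\in\tau$ has negative coefficients at all positions outside $\tau$. Both tests are invariant under $i\mapsto i+2$. The following table covers all twenty triples.
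\[
\begin{array}{l|l||l|l}
\text{faces}&x\text{ for the first triple}&\text{nonfaces}&\text{combination}\\\hline
024&(0,1,0,1,0,1)&135&\ell_1+\ell_3+\ell_5\\
015,\,123,\,345&(0,0,1,3,1,0)&012,\,234,\,045&5\ell_0+9\ell_1+\ell_2\\
124,\,034,\,025&(1,0,0,1,0,4)&014,\,023,\,245&2\ell_0+\ell_4\\
013,\,235,\,145&(0,0,1,0,7,1)&125,\,134,\,035&\ell_1
\end{array}
\]
In the complex formed by the ten faces, every vertex link is a pentagon. So this complex is a closed surface with Euler characteristic $6-15+10=1$, and it contains no boundary of a tetrahedron. Thus the full subcomplex on $p_0,\dots,p_5$ is $\R P^2$.

\smallskip
\emph{From $n=2k+1$ to $n+2$.} We use the Gale sewing construction of Padrol~\cite{Pa}, with suitably chosen signs. Let $\K$ be the boundary of a neighbourly $n$-polytope with $m$ vertices in general position, and let $\K_J$ have $2$-torsion in homology. Let $E\subset\R^m$ be the space of affine dependences among the vertices, and put $r=\dim E$. The first $r$ entries $u_1,\dots,u_r$ are coordinates on $E$.

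By Gale duality, neighbourliness means that each nonzero $u\in E$ has at least $k+1$ positive entries. Let $Y$ be the set of those with exactly $k+1$. Then $Y\cup0$ is a finite union of polyhedral cones. Let $R$ be the cone of those $u\in E$ that are nonnegative on $J$ and nonpositive outside $J$. We look for linear forms $\alpha,\beta$ on $E$ such that
\begin{equation}\label{sew}
\alpha>0>\beta\ \text{ on }R\sm0,\qquad \max(\alpha,\beta)>0\ \text{ on }Y.
\end{equation}

Put $\alpha=\sum_{i\le r}\pm\ve^iu_i$, with the plus sign exactly for $i\in J$. Then $\alpha>0$ on $R\sm0$. We claim that for small $\ve$ the first nonzero entry of every $u\in Y\cap\ker\alpha$ is negative. Otherwise there are unit vectors $u\in Y\cap\ker\alpha$, for a sequence $\ve\to0$, whose first nonzero entry $u_i$ is positive, with $i$ fixed. Then $u_i=O(\ve)$. So a limit of these vectors has at most $k$ positive entries, which is impossible.

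It follows that $\ell=\sum_{i\le r}t^iu_i$ is negative on $Y\cap\ker\alpha$ for small $t>0$, since this needs checking only on finitely many rays. By compactness, $\beta=-\alpha-t'\ell$ satisfies \eqref{sew} for small $t'>0$. The conditions \eqref{sew} are open, so we may take $\alpha$ and $\beta$ generic.

Every nonzero vector $(u,\alpha(u),\beta(u))$ has at least $k+2$ positive entries. After a positive rescaling of the coordinates, these vectors are therefore the affine dependences of a neighbourly simplicial $(n+2)$-polytope with two new vertices $a,b$. Let $\K'$ be its boundary and $\K''$ the link of $b$. The link of $a$ in $\K''$ is $\K$.

Suppose that, for some polytope, no nonzero dependence is nonnegative on a nonempty proper set $I$ of vertices and nonpositive outside $I$. Then a hyperplane separates $I$ from the other vertices, and the full subcomplex on $I$ is contractible. By \eqref{sew}, this applies to $\K''_J$ and to $\K'_{J\cup a\cup b}$. The Mayer--Vietoris sequences now give
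\[
\wt H_p(\K_J)\cong\wt H_{p+1}(\K''_{J\cup a})\cong\wt H_{p+1}(\K'_{J\cup a}).
\]
So $H_*(\Z_{\K'})$ has $2$-torsion.
\end{proof}

\section{The cohomology ring does not suffice}

In Theorems~\ref{three} and~\ref{neigh} the cohomology of $\Z_\K$ decides the question. This is not so in general.

\begin{prop}\label{sq}
There is a simplicial sphere $\K$ such that $\Z_\K$ has the integral cohomology ring of a connected sum of products of two spheres, but is not homotopy equivalent to any connected sum of products of spheres.
\end{prop}

\begin{proof}
Let $\L$ be the $9$-vertex triangulation of $\mathbb CP^2$, in which any three vertices span a simplex~\cite{KB}. Let $\mathbb F$ be a field. By this property and Lefschetz duality, a proper nonempty full subcomplex of $\L$ has reduced $\mathbb F$-homology only in degree $2$. By Hochster's formula, the graded Betti numbers of the face ring $\mathbb F[\L]=S/I_\L$, where $S=\mathbb F[v_1,\dots,v_9]$, do not depend on $\mathbb F$.

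Put $I=I_\L+(v_1,\dots,v_9)^6$. By a result of Murai~\cite{Mu}, the polarisation of $I$ is the Stanley--Reisner ideal of a shellable ball $\mathcal B$, whose face ring has the same graded Betti numbers $\beta_{i,i+s}$ as $S/I$. The first copies of the nine variables span a full subcomplex of $\mathcal B$ isomorphic to $\L$.

For $i>0$, the number $\beta_{i,i+s}$ vanishes unless $3\le s\le5$. For $s\le4$ it equals the corresponding number for $\mathbb F[\L]$, because the two rings agree in degrees up to $5$. For $s=5$ it is then determined by the Hilbert series. So the Betti numbers do not depend on $\mathbb F$, and $H^*(\Z_{\mathcal B})$ is torsion-free. Its classes of positive degree have levels $s-1\in\{2,3,4\}$. A product of two of them would have level at least $5$, so all such products vanish.

Let $\K$ be the sphere obtained from $\mathcal B$ by adding the cone over $\partial\mathcal B$ with a new apex $j$. Then $H^*(\Z_\K)=H^*(\Z_{\mathcal B})\oplus I'$. Here $I'$ is the ideal of classes whose supports contain $j$, it is dual to $H^*(\Z_{\mathcal B})$, and $I'^2=0$. So $H^*(\Z_\K)$ is torsion-free, and all triple products of classes of positive degree vanish. By Poincar\'e duality, all products of two such classes lie in the top degree. Dual bases of the two summands now identify the ring with that of a connected sum of products of two spheres.

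On the other hand, $\Z_\L$ is a retract of $\Z_\K$, and $\Sigma\Z_\L$ has a wedge summand $\Sigma^{11}\mathbb CP^2$ by~\cite{BBCG}. So $Sq^2\ne0$ on $\Z_\K$, whereas $Sq^2=0$ on every connected sum of products of spheres.
\end{proof}

\end{document}
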